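\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\title{\bf A Variable Metric Proximal Method of Multipliers and Optimal Complexity Bounds for Linearly Constrained Nonconvex Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a smooth nonconvex function over a compact convex set subject to $m$ linear equations. Zhang and Luo proved that a smoothed proximal multiplier method finds an $\epsilon$-stationary solution in $\cO(1/\epsilon^2)$ iterations when the set is a box and both the Slater condition and strict complementarity hold. Later extensions still need a polyhedral set or a constant rank condition. We give a single-loop multiplier method that converges with complexity $\cO(1/\epsilon^2)$ for every compact convex set, with no constraint qualification and with explicit parameters. It replaces the dual error bound by a variable metric in the multiplier update. A variant needs $\cO(m/\epsilon^2)$ oracle calls, plus an additive term that is logarithmic in the feasibility tolerance, and we prove that the factor $m$ in this bound is optimal. We also determine the best bounds that do not involve $m$: for deterministic methods they are $\Theta(\epsilon^{-5/2})$ under the Slater condition and $\Theta(\epsilon^{-3})$ without it.
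\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{P}
\begin{array}{ll}
\mbox{minimize}& f(x)\\[3pt]
\mbox{subject to} & Ax=b,\ x\in P,
\end{array}
\end{equation}
where $f$ has a Lipschitz continuous gradient and may be nonconvex, $A\in\R^{m\times n}$, and $P$ is a compact convex set onto which we can project. Projection onto the whole feasible set is usually much harder. Multiplier methods avoid it by dualizing the equations, so that an iteration needs only a gradient, a projection onto $P$ and products with $A$ and $A^T$. Without constraints, the number of iterations needed to reach an $\epsilon$-stationary solution is of order $1/\epsilon^2$ \cite{CDHS}. We ask when this order can be kept for \eqref{P}.

Zhang and Luo \cite{ZL20} obtained convergence and the bound $\cO(1/\epsilon^2)$ for a smoothed proximal method of multipliers. They assume that $P$ is a box and that the Slater and strict complementarity conditions hold, and their smoothing stepsize must lie below an unknown threshold. In \cite{ZL22} they removed both conditions for polyhedral, possibly unbounded, sets $P$. There the stepsize and the complexity depend on a Hoffman constant, which can be arbitrarily large in a fixed dimension. Zhang, Pu and Luo \cite{ZPL} treated sets described by smooth convex inequalities, under the Slater condition and a constant rank condition. All three proofs rest on a Lipschitz dual error bound.

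For a general convex set the known bounds are weaker. The penalty method of \cite{KMM} has complexity $\cO(\epsilon^{-3})$. Under a Slater condition this improves to $\epsilon^{-5/2}$ up to logarithmic factors \cite{LMX,MMW}, and the logarithms have been removed for related composite and minimax problems \cite{LDHC,PZL}. The work closest to our method is that of Xu \cite{Xu}. For problems with few convex functional constraints he solves the dual of each subproblem by cutting planes. Under a constraint qualification, this gives the order $1/\epsilon^2$ multiplied by a power of $\log(1/\epsilon)$. Convex-concave problems with a small block are studied in \cite{FG}.

The lower bounds of \cite{SH,LLX} for linearly constrained problems have the form $1/\epsilon^2$ times a condition number. Pan, Zheng and Li \cite{PZL} recently proved that $\epsilon^{-5/2}$ is the optimal order for game stationarity in nonconvex-concave minimax problems with a bounded dual domain. Their theorem concerns general payoff functions. It does not cover the Lagrangian of \eqref{P}, in which the coupling is bilinear and the multiplier is free.

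This paper makes three contributions. First, we obtain convergence and the order $1/\epsilon^2$ for every feasible problem \eqref{P} (Theorem~\ref{th:main}). We need no polyhedrality, constraint qualification or strict complementarity, and the bound has no Hoffman constant and no factor $\log(1/\epsilon)$. The method has a single loop, but it is not the method of \cite{ZL20}: it updates the multiplier in a variable metric, and its complexity contains the factor $m^2\log(2m)$. Second, we lower this factor to $m$ in the oracle model and show that no smaller factor is possible in such a bound (Theorems~\ref{th:upper} and~\ref{th:lowm}). Third, we prove that the exponents $5/2$ and $3$ above are optimal among bounds that do not involve $m$ (Theorem~\ref{th:lowfree}). Thus a dimension-free $\cO(1/\epsilon^2)$ bound is impossible, even under the Slater condition. The lower bounds hold for all deterministic methods. They leave open an intermediate range of $m$, which is described after Corollary~\ref{cor}.

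\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean or the spectral norm. We assume $m\ge1$ and fix $\sigma>0$ with $\sigma\ge\|A\|$.
\item $[\cdot]_+$ is the projection onto $P$, and $N_P(x)$ is the normal cone of $P$ at $x$.
\item $X=\{x\in P\mid Ax=b\}$ and $\underline f=\min_{x\in P}f(x)$.
\item From here on, the constants hidden in $\cO(\cdot)$ and $\Theta(\cdot)$ are absolute.
\end{itemize}

\subsection{Stationary solutions}
The set of stationary points of \eqref{P} is
\[
X^*=\{x\in X\mid \nabla f(x)^T(u-x)\ge0\mbox{ for all }u\in X\}.
\]
\begin{definition}
A pair $(x,y)\in P\times\R^m$ is an $(\epsilon,\delta)$-solution of \eqref{P} if
\[
\dist\big(0,\nabla f(x)+A^Ty+N_P(x)\big)\le\epsilon\quad\mbox{and}\quad\|Ax-b\|\le\delta .
\]
It is an $\epsilon$-solution if this holds with $\delta=\epsilon$, and a KKT pair if it holds with $\delta=\epsilon=0$.
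\end{definition}
The notion of an $\epsilon$-solution is that of \cite{ZL20}. For polyhedral $P$, the set $X^*$ consists of the primal parts of the KKT pairs. For general $P$, KKT pairs need not exist.

\subsection{Assumptions}
\begin{assumption}\label{ass}
The set $P$ is compact and convex, $X$ is nonempty, and $\nabla f$ is $L$-Lipschitz continuous on $P$ for some $L>0$.
\end{assumption}
Let $Q(x,z)=f(z)+\nabla f(z)^T(x-z)+L\|x-z\|^2$. For $x,z\in P$ we have
\begin{equation}\label{eq:Q}
f(x)+\frac L2\|x-z\|^2\le Q(x,z)\le f(x)+\frac{3L}2\|x-z\|^2 .
\end{equation}
We fix $\Delta>0$ such that $Q\le\underline f+\Delta$ on $P\times P$. If $P$ has diameter at most $D$ and $\|\nabla f\|\le G$ on $P$, then $\Delta=GD+\frac32LD^2$ will do.

The Slater condition is not assumed, but some statements become stronger under it. Let $\mathcal V$ be the linear span of $AP-b$. We say that the \emph{Slater condition holds with radius} $\varrho>0$ if $AP-b$ contains every vector of $\mathcal V$ of norm at most $\varrho$. Such a radius exists exactly when the origin is in the relative interior of $AP-b$, which is the condition used in \cite{ZL20}.

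\subsection{A Variable Metric Proximal Method of Multipliers}
For $\mu>0$, consider the linearized and regularized Lagrangian
\[
K(x,z;y)=Q(x,z)+y^T(Ax-b)-\frac\mu2\|y\|^2 .
\]
Each iteration of Algorithm~\ref{alg} minimizes $K$ over $x\in P$, which is one projection, and measures the dual residual in a metric $H$. If the residual is large, the multiplier and the metric are updated by a shallow ellipsoid cut \cite{NY,GLS}. Otherwise the proximal center $z$ may move, as in the serious step of a bundle method. When $z$ moves, the metric is only rescaled, so the information in it is kept.

\begin{algorithm}[ht]
\caption{A Variable Metric Proximal Method of Multipliers}
\label{alg}
\begin{algorithmic}[1]
\STATE Choose $z\in P$. Set $\theta=\frac1{4m}$, $\eta=\Delta$, $\mu=\frac{\sigma^2}{2L}$, $y=0$, $H=\frac{8\Delta}{\mu}I$;
\FOR{$t=0,1,2,\ldots$}
\STATE $x=\big[z-\frac1{2L}(\nabla f(z)+A^Ty)\big]_+$;
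\STATE $r=Ax-b-\mu y$,\quad $\omega=\sqrt{r^THr}$,\quad $q=L\|x-z\|^2/(16\eta)$;
\IF{$\omega>\eta$}
\STATE (dual step) $y\leftarrow y+\frac{\theta(1-\theta)}{2\omega}Hr$,\quad $H\leftarrow(1+2\theta^2)\big(H-\frac{\theta}{\omega^2}Hrr^TH\big)$;
\ELSIF{$q>1$}
\STATE (primal step) $z\leftarrow x$,\quad $H\leftarrow(512mq)^2H$;
\ELSE
\STATE output $(x,y)$, then set $\eta\leftarrow\eta/4$, $\mu\leftarrow\mu/4$, $y\leftarrow0$, $H\leftarrow\frac{8\Delta}{\mu}I$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

An iteration costs at most one gradient, one projection, one product with each of $A$ and $A^T$, and $\cO(m^2+n)$ further operations. We write $x^t,y^t,z^t$ for the values in line 4 of iteration $t$, and we call the iteration \emph{accepted} if $\omega\le\eta$. The outputs are denoted by $(\bar x^k,\bar y^k)$, $k=0,1,\ldots$. \emph{Stage} $k$ consists of the iterations with $\eta=4^{-k}\Delta$. Our main result is the following.

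\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, Algorithm~\ref{alg} has the following properties.
\begin{enumerate}
\item[\rm(a)] For every $k\ge0$, the pair $(\bar x^k,\bar y^k)$ is output within the first $19\,m^2\log(512m)\,4^k$ iterations, and it is a $\big(12\sqrt{L\Delta}\,2^{-k},\ 2\sigma\sqrt{\Delta/L}\,2^{-k}\big)$-solution. Hence, for every $\epsilon>0$, an $\epsilon$-solution is found within
\[
\cO\Big(m^2\log(2m)\Big(1+\frac{(L+\sigma^2/L)\Delta}{\epsilon^2}\Big)\Big)\mbox{ iterations.}
\]
\item[\rm(b)] $\lim_{k\to\infty}\dist(\bar x^k,X^*)=0$.
\item[\rm(c)] If the Slater condition also holds, then $\|z^{t+1}-z^t\|\to0$ and $\dist(z^t,X^*)\to0$. Moreover, the pairs $(x^t,y^t)$ of the accepted iterations are bounded, and all their limit points are KKT pairs.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} If $P$ is a product of sets, line 3 splits into independent block updates. The theorem therefore also applies to the multi-block problem of \cite{ZL20}.

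\section{Convergence Analysis}

\subsection{Key Lemmas}
Fix $\mu>0$. For $z\in P$ and $y\in\R^m$ define
\[
d(y,z)=\min_{x\in P}K(x,z;y),\qquad M(z)=\min_{x\in P}\Big\{Q(x,z)+\frac1{2\mu}\|Ax-b\|^2\Big\},
\]
and let $x(y,z)$ and $x^*(z)$ be the respective minimizers. These functions play the roles of the dual and proximal functions of \cite{ZL20}, and $M$ is a forward-backward envelope \cite{PB}. Line 3 of the algorithm computes $x(y,z)$. We also put
\[
g(y,z)=M(z)-d(y,z),\qquad r(y,z)=Ax(y,z)-b-\mu y,\qquad y^*(z)=\frac{Ax^*(z)-b}\mu,
\]
and $\Lambda=\mu+\sigma^2/(2L)$. We call $g$ the \emph{dual gap}.

\subsubsection{Basic Estimates}
\begin{lemma}\label{lem:basic}
Let $z\in P$, $y\in\R^m$, and write $x=x(y,z)$, $x^*=x^*(z)$, $y^*=y^*(z)$.
\begin{enumerate}
\item[\rm(a)] The function $g(\cdot,z)$ is $\mu$-strongly convex, its gradient $-r(\cdot,z)$ is $\Lambda$-Lipschitz continuous, and $\frac\mu2\|y-y^*\|^2\le g(y,z)\le\frac\Lambda2\|y-y^*\|^2$.
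\item[\rm(b)] $L\|x-x^*\|^2\le g(y,z)$.
\item[\rm(c)] $\underline f\le d(0,z)\le M(z)\le\underline f+\Delta$ and $\|Ax^*-b\|\le\sqrt{2\mu\Delta}$. If $g(y,z)\le\Delta$, then $\|y\|^2\le8\Delta/\mu$.
\item[\rm(d)] $\dist(0,\nabla f(x)+A^Ty+N_P(x))\le3L\|x-z\|$.
\item[\rm(e)] If the Slater condition holds with radius $\varrho$ and $y\in\mathcal V$, then $\varrho\|y\|\le\Delta+g(y,z)$. In particular, $\|y^*\|\le\Delta/\varrho$ and $\|Ax^*-b\|\le\mu\Delta/\varrho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $d(\cdot,z)+\frac\mu2\|\cdot\|^2$ is a minimum of affine functions, hence concave. Danskin's theorem gives the gradient, and $x(\cdot,z)$ is $\frac{\sigma}{2L}$-Lipschitz continuous. For every $u\in P$,
\begin{equation}\label{eq:weak}
K(u,z;y)\le Q(u,z)+\frac1{2\mu}\|Au-b\|^2,
\end{equation}
with equality at $(u,y)=(x^*,y^*)$. The optimality condition for $x^*$ says that $x^*=x(y^*,z)$. Thus $g\ge0$ and $g(y^*,z)=0$, which proves (a). Strong convexity of $K$ in $x$ and \eqref{eq:weak} give $L\|x-x^*\|^2\le K(x^*,z;y)-d(y,z)\le g(y,z)$, which is (b).

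The first two claims of (c) follow from $\underline f\le Q\le\underline f+\Delta$ and $X\ne\emptyset$. They give $g(0,z)\le\Delta$, so by (a) both $0$ and $y$ are within $\sqrt{2\Delta/\mu}$ of $y^*$. For (d), the projection formula shows that $\nabla f(x)-\nabla f(z)+2L(z-x)$ lies in $\nabla f(x)+A^Ty+N_P(x)$. For (e), let $y\neq0$ and take $u\in P$ with $Au-b=-\varrho y/\|y\|$. Then $\underline f-g(y,z)\le d(y,z)\le K(u,z;y)\le\underline f+\Delta-\varrho\|y\|$. Finally, $y^*\in\mathcal V$.
\end{proof}

\subsubsection{Stability of the Dual Gap and a Descent Lemma}
A dual error bound controls how far the optimal multiplier moves with $z$. We control the level sets of the dual gap instead. The next estimate involves neither $A$, nor $P$, nor $\mu$.

\begin{lemma}[Dual Stability]\label{lem:stab}
For all $y\in\R^m$ and $z,z'\in P$,
\[
\big|\sqrt{g(y,z')}-\sqrt{g(y,z)}\big|\le\tfrac32\sqrt L\,\|z'-z\| .
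\]
\end{lemma}
\begin{proof}
We have $Q(u,z')-Q(u,z)=c+h^Tu$, where $c$ does not depend on $u$ and $h=\nabla f(z')-\nabla f(z)-2L(z'-z)$. Note that $\|h\|\le3L\|z'-z\|$. With $x=x(y,z)$ and $x^*=x^*(z)$,
\begin{align*}
M(z')&\le M(z)+c+h^Tx^*,\\
d(y,z')&\ge\min_{u\in\R^n}\big\{d(y,z)+L\|u-x\|^2+c+h^Tu\big\}=d(y,z)+c+h^Tx-\frac{\|h\|^2}{4L}.
\end{align*}
Subtracting and using Lemma~\ref{lem:basic}(b), we get $g(y,z')\le\big(\sqrt{g(y,z)}+\|h\|/(2\sqrt L)\big)^2$. Exchanging $z$ and $z'$ completes the proof.
\end{proof}

\begin{lemma}[Proximal Descent]\label{lem:descent}
Let $g(y,z)\le\eta$ and $x=x(y,z)$, and suppose that $q=L\|x-z\|^2/(16\eta)\ge1$. Then
\[
M(x)\le M(z)-3q\eta .
\]
Moreover, for every $u\in\R^m$, if one of $g(u,x)$ and $g(u,z)$ is at most $2\eta$, then the other is at most $64q\eta$.
\end{lemma}
\begin{proof}
Let $x^*=x^*(z)$ and $\ell=\|x-z\|$. By Lemma~\ref{lem:basic}(b), $\|x^*-x\|\le\ell/4$, so $\|x^*-z\|\ge3\ell/4$. Using $x^*$ as a trial point for $M(x)$, and then \eqref{eq:Q}, we obtain
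\[
M(x)-M(z)\le Q(x^*,x)-Q(x^*,z)\le\frac{3L}2\cdot\frac{\ell^2}{16}-\frac L2\cdot\frac{9\ell^2}{16}=-3q\eta .
\]
The second claim follows from Lemma~\ref{lem:stab}, since $\sqrt{2\eta}+6\sqrt{q\eta}\le8\sqrt{q\eta}$.
\end{proof}

\subsubsection{Tracking the Multiplier}
Let $\mathcal E=\{u\mid(u-y)^TH^{-1}(u-y)\le1\}$ and $\mathcal S(z)=\{u\mid g(u,z)\le\theta\eta\}$, where all quantities have their current values in Algorithm~\ref{alg}.

\begin{lemma}\label{lem:ell}
At every iteration, $H$ is positive definite, $\mathcal S(z)\subseteq\mathcal E$ and $g(y,z)\le\omega$. A dual step decreases $\log\det H$ by at least $1/(8m)$.
\end{lemma}
\begin{proof}
If $\mathcal S(z)\subseteq\mathcal E$, then $y^*=y^*(z)\in\mathcal E$, and convexity gives $g(y,z)\le r^T(y^*-y)\le\omega$. The inclusion holds at the start of each stage by Lemma~\ref{lem:basic}(c). We show that both kinds of step preserve it.

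Consider a dual step and let $u\in\mathcal S(z)$. By convexity, $r^T(u-y)\ge g(y,z)-g(u,z)\ge-\theta\omega$. Let $w=H^{1/2}r/\omega$, a unit vector, and write $H^{-1/2}(u-y)=\xi w+\zeta$ with $\zeta\perp w$. Then $\xi^2+\|\zeta\|^2\le1$ and $(\xi+\theta)(\xi-1)\le0$. Add $\theta/(1-\theta)$ times the second inequality to the first and complete the square. This gives
\[
\|\zeta\|^2+\frac1{1-\theta}\Big(\xi-\frac{\theta(1-\theta)}2\Big)^2\le1+\frac{\theta^2}{1-\theta}+\frac{\theta^2(1-\theta)}4\le1+2\theta^2 ,
\]
which says that $u$ lies in the updated ellipsoid. The updated matrix $(1+2\theta^2)H^{1/2}(I-\theta ww^T)H^{1/2}$ is positive definite, and $\log\det H$ changes by at most $2m\theta^2-\theta=-1/(8m)$.

Now consider a primal step and let $u\in\mathcal S(x)$. Since $g(y,z)\le\omega\le\eta$, Lemma~\ref{lem:descent} gives $g(u,z)\le64q\eta$. Put $\lambda=64q/\theta=256mq$. By convexity, $u'=y^*+(u-y^*)/\lambda$ lies in $\mathcal S(z)\subseteq\mathcal E$. Hence $u-y=\lambda(u'-y)-(\lambda-1)(y^*-y)$ satisfies $\|H^{-1/2}(u-y)\|\le2\lambda=512mq$, as required.
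\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}
(a) Consider stage $k$ and let $T=4^k=\Delta/\eta$. By Lemmas~\ref{lem:basic}(c), \ref{lem:descent} and~\ref{lem:ell}, the values of $q$ at the primal steps of the stage satisfy
\begin{equation}\label{eq:sumq}
\sum q\le\frac{\Delta}{3\eta}.
\end{equation}
So there are at most $T/3$ primal steps. Each increases $\log\det H$ by $2m\log(512mq)\le2mq\log(512m)$, and together they increase it by at most $\frac23mT\log(512m)$.

By Lemma~\ref{lem:basic}(a), $\mathcal S(z)$ contains a ball of squared radius $2\theta\eta/\Lambda$. Hence $\det H\ge(2\theta\eta/\Lambda)^m$. Since $\Lambda=(1+T)\mu\le2T\mu$, the value of $\log\det H$ never falls below its value at the start of the stage by more than
\[
m\log\frac{8\Delta\Lambda}{2\theta\eta\mu}\le m\log(32mT^2)\le mT\log(512m).
\]
By Lemma~\ref{lem:ell} there are at most $\frac{40}3m^2T\log(512m)$ dual steps. Thus the stage ends after at most $14m^2\log(512m)4^k$ iterations. Summing over the stages $0,\ldots,k$ gives the stated count.

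At the output we have $\|x-z\|\le4\sqrt{\eta/L}$ and $g(y,z)\le\eta$. Lemma~\ref{lem:basic}(d) bounds the stationarity residual by $12\sqrt{L\eta}$. Parts (b) and (c) of that lemma give
\[
\|Ax-b\|\le\sqrt{2\mu\Delta}+\sigma\sqrt{\eta/L}=2\sigma\sqrt{\Delta/L}\,2^{-k}.
\]

(b) Take any infinite sequence of accepted iterations along which $\|x^t-z^t\|\to0$. The output iterations form one. Let $x^*_t=x^*(z^t)$, computed with the current $\mu$. Since $\eta\to0$ and $\mu\to0$, Lemma~\ref{lem:basic} gives $\|x_t^*-x^t\|\to0$ and $Ax_t^*-b\to0$. For $u\in X$, the optimality condition for $x_t^*$ reads
\[
\big(\nabla f(z^t)+2L(x_t^*-z^t)\big)^T(u-x_t^*)\ge\frac1\mu\|Ax_t^*-b\|^2\ge0 .
\]
Hence every limit point of $x^t$, or of $z^t$, along this sequence lies in $X^*$. Compactness of $P$ gives (b).

(c) When $\mu$ is replaced by $\mu/4$, the value $d(y,z)$ rises by at most $\frac\mu2\|y\|^2$. Applying this at the new maximizer and using Lemma~\ref{lem:basic}(e), we see that $M(z)$ rises by at most $\mu\Delta^2/(2\varrho^2)$. These increases are summable over the stages. Each primal step lowers $M$ by at least $\frac3{16}L\|z^{t+1}-z^t\|^2$, and $M\ge\underline f$. Therefore $\sum_t\|z^{t+1}-z^t\|^2<\infty$.

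It follows that $\|x^t-z^t\|\to0$ along all accepted iterations, so the argument of (b) applies to them. Every $z^t$ equals the center of the first accepted iteration from $t$ on, and so $\dist(z^t,X^*)\to0$. By induction, $y^t\in\mathcal V$ and $H\mathcal V\subseteq\mathcal V$ at all times. Lemma~\ref{lem:basic}(e) then gives $\|y^t\|\le2\Delta/\varrho$ at accepted iterations. The limit points are KKT pairs by Lemma~\ref{lem:basic}(d), because $N_P$ has a closed graph.
\end{proof}

\noindent{\bf Remark.} Within one stage $M(z)$ does not increase, so compactness is not needed for the complexity bound. Let $P$ be closed and convex, let $\underline f=\inf_Pf$ be finite, and take $\Delta>0$ with $\Delta\ge\min_{x\in X}Q(x,z^0)-\underline f$. Stage $k$ alone, started at $z^0$, then satisfies the bounds in part (a), with the same proof.

\section{Oracle Complexity}

We now ask for the best possible dependence on the data. For $0\le\varrho\le1$, let $\mathcal C(m,\varrho)$ be the class of problems \eqref{P} with $m$ equations, in any dimension $n$, such that
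\begin{itemize}
\item Assumption~\ref{ass} holds with $L=1$, and $\|\nabla f\|\le1$ on $P$;
\item $0\in P$, the diameter of $P$ is at most $1$, and $\|A\|\le1$;
\item the Slater condition holds with radius $\varrho$ (no condition if $\varrho=0$).
\end{itemize}
Every problem satisfying Assumption~\ref{ass} takes this form after a translation and a rescaling of $x$, $f$ and $(A,b)$. The rescaling changes the two tolerances by different factors, so we keep them separate. In this class we may take $\sigma=1$ and $\Delta=5/2$.

An \emph{oracle call} at $(x,y)\in\R^n\times\R^m$ returns $[x]_+$, $Ax-b$, $A^Ty$ and, if $x\in P$, also $f(x)$ and $\nabla f(x)$. Let $\mathcal N(m,\varrho,\epsilon,\delta)$ be the least number of calls with which a deterministic method finds an $(\epsilon,\delta)$-solution of every problem in $\mathcal C(m,\varrho)$. Other computation is not counted. Put
\[
\kappa=\frac1{\sqrt{\delta\max\{\delta,\varrho\}}}.
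\]

\begin{theorem}\label{th:upper}
For all $\epsilon,\delta\in(0,1]$,
\[
\mathcal N(m,\varrho,\epsilon,\delta)=\cO\Big(\min\{m,\kappa\}\Big(\frac1{\epsilon^2}+\log\frac1\delta\Big)\Big).
\]
\end{theorem}

The bound with $m$ is the new part. The bound with $\kappa$ interpolates between the known orders $\epsilon^{-3}$ and $\epsilon^{-5/2}$. Its proof avoids logarithmic factors by warm starts, as is done in \cite{PZL}.

To get the factor $m$ we replace the ellipsoid by a general convex body. We use Gr\"unbaum's inequality \cite{Gr}: a half-space whose boundary passes through the centroid of a convex body contains at most a fraction $1-1/\mathrm e$ of its volume. An \emph{evaluation} means computing $x(y,z)$, $d(y,z)$ and $r(y,z)$, which takes three calls.

\begin{lemma}\label{lem:cg}
Fix $z\in P$ and $\eta>0$, and let $Y$ be a convex body containing $\{u\mid g(u,z)\le2\eta\}$. With some finite number $k$ of evaluations we can find a point $y$ with $g(y,z)\le\eta$, and a convex body $Z$ containing the same level set, such that
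\[
\vol Z\le3^m(1-1/\mathrm e)^{k-1}\vol Y .
\]
\end{lemma}
\begin{proof}
We suppress $z$. Let $Y_0=Z_0=Y$. For $i=1,2,\ldots$, evaluate at the centroid $y_i$ of $Y_{i-1}$ and set
\[
\ell_i(u)=\min_{j\le i}\big\{d(y_j)+r(y_j)^T(u-y_j)\big\}-\max_{j\le i}d(y_j),
\]
\[
Y_i=\{u\in Y\mid\ell_i(u)\ge0\},\qquad Z_i=\{u\in Y\mid\ell_i(u)\ge-2\eta\}.
\]
Stop at the first index $k$ with $\max_Y\ell_k\le\eta$.

The functions $\ell_i$ are concave and nonincreasing in $i$, and $-g(u)\le\ell_i(u)\le r(y_i)^T(u-y_i)$. In particular, $Z_i$ contains the level set. Suppose that we do not stop at $i$, and take $u_0\in Y$ with $\ell_i(u_0)>\eta$. Then $r(y_i)\ne0$ and $\frac23u_0+\frac13Z_i\subseteq Y_i$. So $Y_i$ is a convex body, and Gr\"unbaum's inequality gives
\[
\vol Z_i\le3^m\vol Y_i\le3^m(1-1/\mathrm e)^i\vol Y .
\]
The level set has positive volume, so the process stops. Let $Z=Z_{k-1}$, and let $y$ be the evaluated point with the largest value of $d$. Then $g(y)=d(y^*)-d(y)\le\ell_k(y^*)\le\eta$.
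\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Set $\eta=\epsilon^2/324$, $\eta'=\min\{\eta,\delta^2/4\}$ and $\mu=1/(20\kappa^2)$. Then $\Lambda\le1$, and parts (c) and (e) of Lemma~\ref{lem:basic} give $\|Ax^*(z)-b\|\le\delta/2$ for every $z\in P$.

Start from $z=0$ and repeat the following. Find $y$ with $g(y,z)\le\eta$ and put $q=\|x(y,z)-z\|^2/(16\eta)$. If $q>1$, replace $z$ by $x(y,z)$. Otherwise find $y'$ with $g(y',z)\le\eta'$, and return $y'$ and $x'=x(y',z)$.

By Lemma~\ref{lem:basic}(b), $\|x'-z\|\le6\sqrt\eta$ and $\|Ax'-b\|\le\delta/2+\sqrt{\eta'}\le\delta$. So $(x',y')$ is an $(\epsilon,\delta)$-solution by Lemma~\ref{lem:basic}(d). Inequality \eqref{eq:sumq} holds as before. Hence the number of dual problems solved and the sum of $\log(64q)$ over the primal steps are both $\cO(1/\epsilon^2)$. We solve the dual problems in one of two ways.

\emph{Centroid cuts.} We use Lemma~\ref{lem:cg}. The first body $Y$ is the ball of radius $\sqrt{8\Delta/\mu}$ about the origin, which is admissible by Lemma~\ref{lem:basic}(c). After a primal step from $z$ to $x$ we take $Y=y+64q(Z-y)$. This body is admissible too. Indeed, if $g(u,x)\le2\eta$, then $g(u,z)\le64q\eta$ by Lemma~\ref{lem:descent}. By convexity, $g(\cdot,z)$ is then at most $2\eta$ at $y+(u-y)/(64q)$, so this point lies in $Z$. For the last problem, with accuracy $\eta'$, we take $Y=Z$.

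The final body contains a ball of radius $2\sqrt{\eta'}$. Comparing its volume with that of the first body gives
\[
\log\frac{\mathrm e}{\mathrm e-1}\sum(k-1)\le\cO\Big(\frac m{\epsilon^2}\Big)+\frac m2\log\frac{2\Delta}{\mu\eta'},
\]
where the sum is over all dual problems. This is the bound with $m$.

\emph{Accelerated gradient steps.} On a $\mu$-strongly convex function with $1$-Lipschitz gradient, $i$ steps of Nesterov's method multiply the optimality gap by at most $2(1-\sqrt\mu)^i$ \cite[Section 2.2]{Nes}. So $\cO(\kappa)$ evaluations halve $g(\cdot,z)$. Initially $g(0,z)\le\Delta$. After a primal step, the previous multiplier has gap at most $64q\eta$ by Lemma~\ref{lem:descent}, and we start from it. The total number of halvings is $\log_2(\Delta/\eta')+\cO(1/\epsilon^2)$. This is the bound with $\kappa$.
\end{proof}

\section{Lower Complexity Bounds}

In this section we show that neither factor in Theorem~\ref{th:upper} can be improved. Below, $c>0$ is a small absolute constant.

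\begin{theorem}\label{th:lowm}
If $0<\epsilon\le c$ and $0<\delta\le\epsilon/m$, then $\mathcal N(m,0,\epsilon,\delta)\ge cm/\epsilon^2$. This holds even if $P$ is a polytope and $(A,b)$ is known in advance.
\end{theorem}

Multiplying $(A,b)$ by $m$ turns this into a lower bound for $\epsilon$-solutions of problems with $\|A\|=m$.

\begin{theorem}\label{th:lowfree}
Let $0<\epsilon,\delta\le c$, $0\le\varrho\le1/9$, $\delta\ge\varrho\epsilon^2$ and $m\ge\kappa/\epsilon^2$. Then $\mathcal N(m,\varrho,\epsilon,\delta)\ge c\kappa/\epsilon^2$. This holds even if $P$ is known in advance and all $m$ singular values of $A$ lie in $[1/3,1]$.
\end{theorem}

Combining these with Theorem~\ref{th:upper} gives the following.

\begin{corollary}\label{cor}
Let $0<\epsilon\le c$ and $0\le\varrho\le1/9$. Then
\begin{align*}
\mathcal N(m,0,\epsilon,\delta)&=\Theta(m/\epsilon^2)\qquad\mbox{if }2^{-1/\epsilon^2}\le\delta\le\epsilon/m,\\
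\sup_m\mathcal N(m,\varrho,\epsilon,\epsilon)&=\Theta\big(\epsilon^{-5/2}\max\{\epsilon,\varrho\}^{-1/2}\big).
\end{align*}
\end{corollary}

\noindent{\bf Remark.} For $\epsilon/\delta\ll m\ll\kappa/\epsilon^2$, we do not know whether Theorem~\ref{th:upper} is sharp.

\medskip
Both proofs use a resisting oracle \cite{NY} and a chain of $T=\Theta(1/\epsilon^2)$ links that must be discovered in order, as in \cite{CDHS}. We build each instance at a convenient scale and normalize it at the end. The notation is local to each subsection.

\subsection{Proof of Theorem~\ref{th:lowm}}
Let $\rho=1/\sqrt m$. Write $\R^n=\R^{n-m}\oplus\R^m$ with $n$ large, let $Ax=s$ be the component of $x$ in $\R^m$, and let $b=0$. An instance is specified by orthonormal vectors
\[
\mathbf a_j,\ \mathbf k_j,\ \mathbf e_j,\ \mathbf u_{j,1},\ldots,\mathbf u_{j,m}\in\R^{n-m}\qquad(1\le j\le T)
\]
and, for each $j$, a list $h_{j,1},\ldots,h_{j,m}$ of the standard basis vectors of $\R^m$, in some order and with some signs. We write $a_j=\mathbf a_j^Tx$, $k_j=\mathbf k_j^Tx$ and $e_j=\mathbf e_j^Tx$. Define
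\[
p_{j,i}=\mathbf a_j+2\rho\sum_{l<i}\mathbf u_{j,l}+\rho\mathbf u_{j,i}+\rho h_{j,i}\quad(i\le m),\qquad
p_{j,m+1}=\mathbf a_j+2\rho\sum_{l\le m}\mathbf u_{j,l}+\mathbf k_j .
\]
Let $S$ be the convex hull of all the $p_{j,i}$ and of $S_0=\{s\in\R^m\mid\|s\|_1\le\rho\}$. Let $R=\{\sum_je_j\mathbf e_j\mid1\ge e_1\ge\cdots\ge e_T\ge0\}$. With $e_0=1$, set
\[
P=S+R,\qquad f(x)=\sum_{j=1}^T\big[(e_j^2-e_{j-1}^2)a_j+k_j^2(1-e_j)-2e_j^2\big].
\]
The points of $S$ have norm at most $\sqrt6$. So $S$ has diameter less than $5$, and $P$ has diameter at most $D=5\sqrt T$. The origin is feasible. On $P$, all $a_j,k_j,e_j$ lie in $[0,1]$ and $\sum_ja_j\le1$. Each variable occurs in at most two summands of $f$. Hence, on $P$, $\nabla f$ has an absolute Lipschitz constant $L_0\ge2$, and $\|\nabla f\|\le8\sqrt T\le L_0D$.

\begin{lemma}\label{lem:nosol1}
No $\big(\frac1{400},\frac1{20m}\big)$-solution of this instance has $e_T=0$.
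\end{lemma}
\begin{proof}
Suppose that $x$ is the primal part of such a solution. Then
\begin{equation}\label{eq:dir}
\nabla f(x)^Tw\ge-\|w\|/400\qquad\mbox{whenever }x+w\in P\mbox{ and }Aw=0 .
\end{equation}
Let $j$ be the first index with $e_j<1$. We may increase $e_j$ within $P$, and $\partial f/\partial e_j\le-2e_j-k_j^2$. So \eqref{eq:dir} gives $e_j\le1/800$ and $k_j\le1/20$.

Let $x_S$ be the component of $x$ in $S$, let $s=Ax$, and put $\beta=\|s\|_1/\rho\le m\|s\|\le1/20$. Write $x_S$ as a convex combination of the generators of $S$. The points $p_{j,1},\ldots,p_{j,m}$ have total weight $a_j-k_j$, and $p_{j,m+1}$ has weight $k_j$. The remaining points have total weight $1-a_j$, and their images under $A$ lie in $S_0$. Multiplying $s/\rho$ by the sign vector $\sum_ih_{j,i}$, we get $(a_j-k_j)-(1-a_j)\le\beta$. Hence $a_j\le0.55$.

The point $(1-\beta)p_{j,m+1}+s$ lies in $S$. So $w=(1-\beta)p_{j,m+1}+s-x_S$ is admissible in \eqref{eq:dir}, and $\|w\|\le5$. It raises $a_j$ by at least $0.4$, raises $k_j$ by at most $1$, and sets every other $a_i$ and $k_i$ to zero. The derivative $\partial f/\partial a_i$ is zero for $i<j$, equals $e_j^2-1$ for $i=j$, and lies in $[-e_j^2,0]$ for $i>j$. Also $0\le\partial f/\partial k_i\le2k_i$. Therefore
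\[
\nabla f(x)^Tw\le-0.4(1-e_j^2)+e_j^2+2k_j<-1/4,
\]
which contradicts \eqref{eq:dir}.
\end{proof}

\begin{lemma}\label{lem:resist1}
For every deterministic method that makes fewer than $mT$ calls, there is an instance of the above form on which its output has $e_T=0$.
\end{lemma}
\begin{proof}
Count the output as a further call, repeated if necessary, so that there are exactly $mT$ calls. Split them into $T$ rounds of $m$ calls. We choose $\mathbf a_j$ at the start of round $j$, we choose $\mathbf u_{j,i}$ and $h_{j,i}$ after seeing the $i$-th query of the round, and we choose $\mathbf k_j$ and $\mathbf e_j$ at the end of the round. Each new vector in $\R^{n-m}$ is taken orthogonal to all earlier ones and to all queries seen so far. In particular, the output has $e_T=0$. It remains to answer each call in a way that agrees with all later choices.

A query $x$ in round $j$ has $k_l=e_l=0$ for $l\ge j$ and $a_l=0$ for $l>j$. The partial derivatives of $f$ in these variables vanish at $x$, so $f(x)$ and $\nabla f(x)$ are already determined. The sets $S$ and $R$ lie in orthogonal subspaces, so $[x]_+$ is the sum of the projections of $x$ onto them. The projection onto $R$ has $e_l=0$ for $l\ge j$, because setting these coordinates to zero keeps a point in $R$ and brings it closer to $x$. So this projection is determined too.

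Consider the projection onto $S$ at the $i$-th call of round $j$. Call a signed standard basis vector $h'$ a \emph{candidate} if its coordinate has not yet been used in this round. Let $p(h')$ be the point $p_{j,i}$ with $h'$ in place of $h_{j,i}$. Let $S(h')$ be the convex hull of $p(h')$, $S_0$ and all earlier generators. Choose $h=h_{j,i}$ to minimize $\dist(x,S(h))$ among the candidates. Let $\hat x$ be the projection of $x$ onto $S(h)$, let $\nu=x-\hat x$, and let $\lambda$ be the weight of $p(h)$ in $\hat x$. Then $\nu^T\mathbf u_{j,i}=-\lambda\rho$, and $\nu$ is orthogonal to all vectors of $\R^{n-m}$ chosen later. We claim that
\begin{equation}\label{eq:cand}
\nu^T(p(h')-\hat x)\le\lambda\rho^2\qquad\mbox{if $h'=0$ or $h'$ is a candidate orthogonal to $h$.}
\end{equation}
If $\lambda=0$, then by the choice of $h$ the point $\hat x$ is the projection of $x$ onto every $S(h')$. This gives \eqref{eq:cand} for all candidates, and for $h'=0$ by averaging over $\pm h$. Let $\lambda>0$. For each candidate $h'$, the point $\hat x+\lambda\rho(h'-h)$ lies in $S(h')$, so it is no closer to $x$ than $\hat x$ is. Hence
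\[
\rho\,\nu^T(h'-h)\le\tfrac12\lambda\rho^2\|h'-h\|^2 .
\]
For $h'\perp h$ the right side is $\lambda\rho^2$. For $h'=-h$ we get $\rho\,\nu^T(0-h)\le\lambda\rho^2$. Adding $\nu^T(p(h)-\hat x)\le0$ proves \eqref{eq:cand}.

A later generator $p$ of round $j$ equals $p(h')+\rho\mathbf u_{j,i}$ plus vectors chosen later, with $h'$ as in \eqref{eq:cand}. Thus $\nu^T(p-\hat x)\le\lambda\rho^2-\lambda\rho^2=0$. A generator $p$ of a later round equals a point of $S_0$ plus vectors chosen later, so again $\nu^T(p-\hat x)\le0$. Therefore $\hat x$ is the projection of $x$ onto the final set $S$.
\end{proof}

To finish the proof of Theorem~\ref{th:lowm}, replace $P$ by $P/D$ and $f$ by $f(D\,\cdot)/(L_0D^2)$. The new problem lies in $\mathcal C(m,0)$, and its $(\epsilon,\delta)$-solutions correspond to $(L_0D\epsilon,D\delta)$-solutions of the old one. Take $T=\lfloor(2000L_0\epsilon)^{-2}\rfloor$. Then $L_0D\epsilon\le1/400$ and $D\delta\le1/(20m)$. The two lemmas give $\mathcal N(m,0,\epsilon,\delta)\ge mT$. \qed

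\subsection{Proof of Theorem~\ref{th:lowfree}}
Here each link has a head $a_j$ and a tail $e_j$, joined by a path of linear equations. Such paths are used in \cite{SH,LLX}. The new difficulty is that the feasibility tolerance lets $a_j$ and $e_j$ differ by much more than the size of a link. The term $F_2$ below keeps the gradient large in that case, and its truncation keeps the multipliers small.

\subsubsection{The Instance}
Let $N\ge1$ be an integer, $W\ge1$ and $J=T(N+2)$. A vector $u\in\R^J$ consists of the blocks $(a_j,w_{j,1},\ldots,w_{j,N},e_j)$, $j=1,\ldots,T$, in this order. The matrix $B\in\R^{J\times J}$ maps each block to
\[
\big(a_j/\sqrt N-w_{j,1},\ w_{j,1}-w_{j,2},\ \ldots,\ w_{j,N}-e_j/\sqrt N,\ 0\big).
\]
It is upper bidiagonal, and $\|B\|\le2$. In each block its kernel is spanned by $(1,N^{-1/2},\ldots,N^{-1/2},1)$, a vector of norm $\sqrt3$. Let $\bar u$ be the projection of $u$ onto $\ker B$, and let $\beta_j$ be the norm of the $j$-th block of $Bu$. By the Cauchy--Schwarz inequality, $(w_{j,i}-a_j/\sqrt N)^2\le i\beta_j^2$ and $(e_j-a_j)^2\le N(N+1)\beta_j^2$. Summing gives
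\begin{equation}\label{eq:path}
\|u-\bar u\|\le2N\|Bu\|,\qquad\|a-e\|\le2N\|Bu\| .
\end{equation}

Let $\phi(\tau)$ be $0$ for $\tau\le0$, $\tau^2/2$ for $0\le\tau\le1$, and $\tau-1/2$ for $\tau\ge1$. Put $\psi(\tau)=\phi(\tau)-\phi(\tau-1)$ and $\Phi(\tau)=\phi(\tau+2)-\phi(\tau-4)$. Both are nondecreasing. We have $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[2,\infty)$, while $0\le\Phi\le6$, $\Phi'=1$ on $[-1,4]$ and $\Phi'=0$ on $[5,\infty)$. With $e_0=2$, define
\[
\xi_j=a_j-3-\phi(e_j-2),\qquad\Sigma=\sum_{j=1}^T\phi(\xi_j),
\]
\[
F_1=\sum_{j=1}^T\big[\phi(-a_j)-\psi(e_{j-1})\Phi(a_j)\big],\qquad F_2=W^2\phi\Big(\frac\Sigma{W^2}-1\Big)-\Sigma,\qquad F=F_1+F_2 .
\]
Let $\pi_j=-\partial F/\partial a_j-\partial F/\partial e_j$. The projection of $\nabla F$ onto $\ker B$ has norm $\|\pi\|/\sqrt3$.

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
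\item[\rm(a)] $\nabla F$ has an absolute Lipschitz constant $L_0\ge1$. Also $\|\nabla F_1\|\le7\sqrt T$ and $\|\nabla F_2\|\le3W$.
\item[\rm(b)] $\pi_j\ge0$, and $\pi_j=0$ if $\min\{a_j,e_j\}\ge5$. Also $\|\nabla F_1\|\le\|\pi\|$ and $-\nabla F_1(u)^Tu\le5\sqrt T\|\pi\|$.
\item[\rm(c)] If $\|a-e\|\le W$ and $e_T=0$, then $\|\pi\|\ge1$.
\item[\rm(d)] If $u$ is supported on the first $i-1$ coordinates, then $\nabla F(u)$ is supported on the first $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
\frac{\partial F_1}{\partial a_j}=-\phi'(-a_j)-\psi(e_{j-1})\Phi'(a_j)\in[-2,0],\qquad
\frac{\partial F_1}{\partial e_j}=-\psi'(e_j)\Phi(a_{j+1})\in[-6,0],
\]
where the second expression is read as $0$ for $j=T$. Moreover, $\nabla F_2=-\alpha\nabla\Sigma$ with $\alpha=1-\phi'(\Sigma/W^2-1)\in[0,1]$. Here $\alpha=1$ if $\Sigma\le W^2$, and $\alpha=0$ if $\Sigma\ge2W^2$.

(a) Since $(\phi')^2\le2\phi$, we have $\|\nabla\Sigma\|^2\le4\Sigma$. The two norm bounds follow. Each entry of $\nabla F_1$ and of $\nabla\Sigma$ is built from bounded Lipschitz functions of two neighboring variables, so both maps have absolute Lipschitz constants. In the product rule for $\alpha\nabla\Sigma$, the variation of $\alpha$ contributes at most $\|\nabla\Sigma\|^2/W^2\le8$ where $\Sigma\le2W^2$, and nothing elsewhere.

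(b) We have
\[
\pi_j=\Big|\frac{\partial F_1}{\partial a_j}\Big|+\Big|\frac{\partial F_1}{\partial e_j}\Big|+\alpha\phi'(\xi_j)\big(1-\phi'(e_j-2)\big).
\]
The last term is nonnegative and vanishes for $e_j\ge3$. Each partial derivative of $F_1$ vanishes when its own variable is at least $5$. Hence $-\nabla F_1(u)^Tu\le5\sum_j\pi_j$, and all claims follow.

(c) Since $\xi_j\le a_j-e_j$, we have $\Sigma\le\frac12\|a-e\|^2\le W^2$, so $\alpha=1$. Let $j$ be the first index with $e_j<2$. Then $\psi(e_{j-1})=1$, and $\pi_j\ge\phi'(-a_j)+\Phi'(a_j)+\phi'(a_j-3)\ge1$.

(d) The function $F$ does not depend on the $w_{j,i}$. Its derivative in $e_j$ vanishes when $e_j=0$. For $j\ge2$, its derivative in $a_j$ vanishes when $e_{j-1}=a_j=0$.
\end{proof}

Let $m\ge2J$, and let $U,V\in\R^{m\times J}$ have orthonormal columns. Let $D=50\sqrt T$ and $0\le\gamma\le1$. In the variables $x=(u,s,t)\in\R^m\times\R^m\times\R$, consider
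\begin{equation}\label{eq:hard}
\begin{array}{ll}
\mbox{minimize}&F(U^Tu)+Dt\\[3pt]
\mbox{subject to}&VBU^Tu-s=0,\quad x\in P=\{\|u\|\le D,\ \|s\|\le\gamma t,\ 0\le t\le D\}.
\end{array}
\end{equation}

\subsubsection{Absence of Early Solutions}
\begin{lemma}\label{lem:nosol2}
Let $\tilde\delta>0$, and suppose that
\begin{equation}\label{eq:cond}
6N\tilde\delta\le W\le D/10,\qquad48\gamma NW<D .
\end{equation}
Then no $(1/10,\tilde\delta)$-solution of \eqref{eq:hard} has $e_T=0$, where $e_T$ is the last coordinate of $U^Tu$.
\end{lemma}
\begin{proof}
The set $P$ is invariant under rotations of $u$ and of $s$. We may therefore assume that the columns of $U$ and of $V$ are the first $J$ coordinate vectors. We regard $F$ and $B$ as defined on $\R^m$, with the extra coordinates in $\ker B$. Then \eqref{eq:path} remains valid.

Suppose that $(x,y)$ is such a solution. There are $v$ with $\|v\|\le0.1$ and $\lambda\ge0$, with $\lambda=0$ unless $\|u\|=D$, such that
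\begin{equation}\label{eq:kkt}
\nabla F(u)+B^Ty+\lambda u=v .
\end{equation}
Projecting onto $\ker B$ gives
\begin{equation}\label{eq:pi}
\|\pi\|\le0.2+2\lambda\|\bar u\| .
\end{equation}
We consider two cases.

\noindent{\bf Case 1.} $\|s\|>2\tilde\delta$. Then $\gamma>0$ and $t>0$. Let $\hat s=s/\|s\|$. The $(s,t)$-part of $N_P(x)$ lies in the cone generated by $(\hat s,-\gamma)$ and $(0,1)$. So there is $\nu\ge0$ with $\|y-\nu\hat s\|\le0.1$ and $\nu\gamma\ge D-0.1$. Since $\|Bu-s\|<\|s\|/2$, the vector $Bu$ is nonzero and makes an angle of at most $30^\circ$ with $s$. Hence
\begin{equation}\label{eq:bigy}
y^TBu\ge\Big(\frac{\sqrt3}2\nu-0.1\Big)\|Bu\|\ge\frac D{2\gamma}\|Bu\|>0 .
\end{equation}
Multiply \eqref{eq:kkt} by $u$. By \eqref{eq:bigy} and Lemma~\ref{lem:F},
\[
\lambda D^2\le(0.1+3W)D+5\sqrt T\|\pi\|,\quad\mbox{that is,}\quad\lambda D\le0.1+3W+\|\pi\|/10 .
\]
With \eqref{eq:pi} this gives $\|\pi\|\le8W$, and so $\|\nabla F(u)\|\le11W$. Now multiply \eqref{eq:kkt} by $u-\bar u$. Since $u^T(u-\bar u)\ge0$, inequality \eqref{eq:path} gives $y^TBu\le24NW\|Bu\|$. By \eqref{eq:bigy} we get $D\le48\gamma NW$, which contradicts \eqref{eq:cond}.

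\noindent{\bf Case 2.} $\|s\|\le2\tilde\delta$. Then $\|Bu\|\le3\tilde\delta$. By \eqref{eq:path} and \eqref{eq:cond}, both $\|u-\bar u\|$ and $\|a-e\|$ are at most $W$. Lemma~\ref{lem:F}(c) gives $\|\pi\|\ge1$.

Let $\bar a_j$ be the common value of the head and the tail in the $j$-th block of $\bar u$. If $\pi_j>0$, then $\min\{a_j,e_j\}<5$, so $\bar a_j$ is at most $5$ plus the norm of the $j$-th block of $u-\bar u$. Therefore
\[
-\nabla F(u)^T\bar u=\sum_j\pi_j\bar a_j\le(5\sqrt T+W)\|\pi\|\le D\|\pi\|/5 .
\]
If $\lambda>0$, then $\|\bar u\|\ge0.9D$, and multiplying \eqref{eq:kkt} by $\bar u$ gives $\lambda\|\bar u\|\le0.1+\|\pi\|/4$. This also holds if $\lambda=0$. By \eqref{eq:pi} we get $\|\pi\|\le0.8$, a contradiction.
\end{proof}

\subsubsection{Completion of the Proof}
Consider a deterministic method that makes fewer than $J$ calls. As before, count its output as a further call, so that there are exactly $J$ calls. After seeing the $i$-th query, choose the $i$-th column of $U$ orthogonal to the earlier columns and to the $u$-parts of the first $i$ queries. Choose the $i$-th column of $V$ in the same way, using the $y$-parts. This is possible because $m\ge2J$. (Rotations of both spaces are also used in \cite{OX}.)

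At the $i$-th query, $U^Tu$ and $V^Ty$ are supported on the first $i-1$ coordinates. The matrix $B$ is bidiagonal, Lemma~\ref{lem:F}(d) applies, and $P$ does not depend on $U$ or $V$. So the answer involves only the first $i$ columns of $U$ and $V$, and it agrees with all later choices. The output has $e_T=0$.

We now normalize \eqref{eq:hard}. The origin is feasible and $P$ has diameter at most $3D$. Under \eqref{eq:cond}, the gradient of the objective $f$ has norm at most $3D$. The matrix $A=[VBU^T,-I,0]$ has singular values in $[1,\sqrt5]$, and $AP$ contains the ball of radius $\gamma D$ about the origin. Take $\gamma=9\varrho$, and replace $P$, $f$ and $A$ by $P/(3D)$, $f(3D\,\cdot)/(9L_0D^2)$ and $A/3$. The new problem lies in $\mathcal C(m,\varrho)$. Its $(\epsilon,\delta)$-solutions correspond to $(3L_0D\epsilon,\tilde\delta)$-solutions of \eqref{eq:hard}, where $\tilde\delta=9D\delta$.

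Finally, for a small absolute constant $c_1>0$, choose
\[
T=\lfloor(1500L_0\epsilon)^{-2}\rfloor,\qquad N=\lfloor c_1\kappa\rfloor,\qquad W=\max\{1,54ND\delta\}.
\]
If $c$ is small enough, then $T,N\ge1$. We have $3L_0D\epsilon\le1/10$, $D=\Theta(1/\epsilon)$ and $2J\le\kappa/\epsilon^2\le m$. The definition of $\kappa$ and the hypothesis $\delta\ge\varrho\epsilon^2$ give
\[
N\delta\le c_1,\qquad N^2\delta\varrho\le c_1^2,\qquad N\varrho\le c_1/\epsilon .
\]
For small $c_1$, the first of these gives $W\le D/10$, and the other two give $48\gamma NW<D$. So \eqref{eq:cond} holds. By Lemma~\ref{lem:nosol2}, the output is not an $(\epsilon,\delta)$-solution. Hence $\mathcal N(m,\varrho,\epsilon,\delta)\ge J\ge c\kappa/\epsilon^2$. \qed

\medskip
\noindent{\bf Remark.} For $\varrho=1/9$, the normalized set $P$ contains the ball of radius $1/9$ about the feasible point $(0,0,1/6)$. So the lower bound of order $\epsilon^{-5/2}$ also holds under the interior point form of the Slater condition, with all problem constants absolute.

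\begin{thebibliography}{99}
\bibitem{Xu} Y. Xu. First-order methods for problems with $O(1)$ functional constraints can have almost the same convergence rate as for unconstrained problems. \emph{SIAM J. Optim.}, 32, 2022. arXiv:2010.02282.
\end{thebibliography}

\end{document}
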